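# Universal Thom–Whitney-(a) stratifications and the Grigoriev–Milman conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Grigoriev and Milman says that the singular set of a polynomial map has a universal Thom–Whitney-(a) stratification with Gauss regular strata if and only if its Glaeser bundle is Lagrangian. They conjectured a stronger statement: the Glaeser bundle is always the intersection of the conormal bundles of all such stratifications. Over $\mathbb C$ we prove this outside a set of codimension at least three, and show that the number of maximally coarse stratifications is either one or the continuum. We then disprove the full conjecture with an explicit polynomial in eight variables, which also answers their question about components of small dimension. For semialgebraic stratifications we compute the intersection exactly and show that two stratifications realize it.

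## 1. Introduction

### Setting

Let $F=(f_1,\dots,f_l):K^n\to K^l$ be a dominant polynomial map with an isolated critical value at $0$. Let $X$ be the set of its critical points in $F^{-1}(0)$.

For $K=\mathbb C$ we work with constructible sets and the Zariski topology. For $K=\mathbb R$ we work with semialgebraic sets and the Euclidean topology, and "smooth" means Nash. Limits are always Euclidean. "Generic" means on a dense open subset.

A *distribution* $D$ is a constructible (or semialgebraic) family of linear subspaces $D_x\subset K^n$, whose dimension may vary. It is *lower semicontinuous* (l.s.c.) if $x_k\to x$ and $D_{x_k}\to L$ imply $D_x\subset L$. Equivalently, $D^\perp$ is closed. A point $x$ is *Lagrangian for $D$* if the set $\{y:\dim D_y=\dim D_x\}$ has local dimension $\dim D_x$ at $x$.

Let $\widetilde G\subset T^*K^n$ be the smallest closed set with linear fibres that contains all $df_i(x)$ at noncritical points. It is obtained by taking closures and fibrewise spans finitely many times [GM, §2]. The *Glaeser bundle* is $G=\widetilde G|_X$. Put
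$$E=G^\perp,\qquad N=\overline{\{x\in X:\ x\text{ is not Lagrangian for }E\}}.$$
The bundle $G$ is called *Lagrangian* if $N=\emptyset$; compare [GM, Theorem 3.7].

A locally closed set of pure dimension is *Gauss regular* if its tangent spaces extend continuously from its smooth points to all its points. A finite partition of $X$ into Gauss regular sets therefore has a tangent distribution $\tau$. The Whitney-(a) and Thom conditions together say that

$$\tau\text{ is l.s.c. and }\tau\subset E$$

[GM, Proposition 2.4]. We call such partitions *stratifications*; they are the TWG-stratifications of [GM]. We identify two of them if they have the same $\tau$. **We assume that a stratification exists.** This is automatic for $l=1$ [Hi].

A stratification is *maximal* if $\tau$ is maximal under inclusion. It is *universal* if $\tau$ contains every other one [GM, Proposition 3.1]. A subset $S\subset X$ is a *universal stratum* if every $\tau$ equals $TS$ generically on $S$. Finally, put
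$$R_x=\sum_\tau\tau_x\subset E_x .$$
Thus $R^\perp$ is the intersection of the conormal bundles of all stratifications.

### Previous results

A complex variety always has a coarsest Whitney-(b) stratification, by Teissier [Te]. For the Thom and Whitney-(a) conditions, the best result I know is the main theorem of Grigoriev and Milman [GM, Corollary 3.10 and Theorem 4.1]:

> A universal stratification exists if and only if $G$ is Lagrangian.

Over $\mathbb R$ it is stated under the extra hypothesis that $G$ is $n$-dimensional over a dense open subset of each component of $X$. Their paper leaves three matters open, and I know of no later resolution of any of them.

- **Conjecture:** $R=E$. This would imply their theorem.
- **Announced characterization:** the universal strata are exactly those on which $E=TS$ generically. They prove that this condition is sufficient.
- **Question:** can $G$ have an irreducible component of dimension less than $n$, for example when $F:\mathbb C^n\to\mathbb C$?

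### New results

**Theorem A.** *Let $K=\mathbb C$.*

1. *There is a closed nowhere dense subset $N'$ of $N$, everywhere of codimension at least $3$ in $X$, such that $R=E$ on $X\setminus N'$. In particular, the announced characterization holds for every irreducible $S\not\subset N'$, and the conjecture holds if $\dim X\le2$.*
2. *If $G$ is Lagrangian, there is exactly one maximal stratification, and it is universal. Otherwise there are continuum many maximal stratifications.*

Part 2 strengthens the main theorem of [GM]: the existence of only countably many maximal stratifications already forces $G$ to be Lagrangian. The proof uses neither their Sard-type theorem nor resolution of singularities.

The exceptional set $N'$ cannot be removed, and it can have codimension one in $N$.

**Theorem B.** *Let $F:\mathbb C^8\to\mathbb C$ be*
$$F=(xy-t^5)^2+u\,p^3+(x-y-tz)\,p^2q+z^2pq^2+v\,q^3 .$$

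1. *The set $N$ is a curve through the origin and $E_0=\mathbb C\,\partial_z$, but $\tau_0=0$ for every stratification. Hence the conjecture and the announced characterization are false.*
2. *$G$ has an irreducible component of dimension $7$. Hence the answer to the question is yes.*

Requiring smooth strata only makes $R$ smaller, so that version of the conjecture fails too.

For semialgebraic strata there is a complete answer. Note that a Gauss regular semialgebraic set may have boundary points, and our construction uses this. Write $C_xX$ for the tangent cone.

**Theorem C.** *Let $X\subset\mathbb R^n$ be closed and semialgebraic. Let $E$ be any l.s.c. semialgebraic distribution on $X$ that admits a stratification $\tau\subset E$. The recursion in §5, which has at most $\dim X+1$ steps, produces a distribution $\widehat E\subset E$ with the following properties.*

1. *$R=\widehat E$. Moreover, there are two stratifications $\tau^1,\tau^2$ such that $\widehat E_x\in\{\tau^1_x,\tau^2_x\}$ for every $x$.*
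2. *A universal stratification exists if and only if every point is Lagrangian for $\widehat E$. A smooth set $S$ is a universal stratum if and only if $\widehat E=TS$ generically on $S$.*
3. *If $E_x\subset C_xX$ for all $x$, then $\widehat E=E$, so the conjecture holds. This applies to every real $F$ with $X=F^{-1}(0)$, for example to nonnegative polynomials. It also applies to every complex $F$, if real semialgebraic strata are allowed.*

So the obstruction in Theorem B comes from the complex structure. Over $\mathbb R$ the passage from $E$ to $\widehat E$ is necessary: §6 shows that, with Euclidean limits, the real case of [GM, Theorem 4.1] fails as stated.

## 2. Preliminaries

We use two classical facts, valid in both categories [Wh], [BCR, §9.7]. Let $M$ and $Z$ be smooth.

- **(W1)** For generic $z\in Z$, every limit of $T_yM$ as $y\to z$ contains $T_zZ$.
- **(W2)** Let $z$ be any point, and let $y_k\in M\setminus\{z\}$ tend to $z$. If the secant lines $K(y_k-z)$ tend to $\ell$ and $T_{y_k}M\to L$, then $\ell\subset L$.

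Call an l.s.c. distribution $D$ *admissible* if $TZ\subset D$ generically on every smooth subset $Z$ of its domain. By (W1), every stratification is admissible. Hence so is $E$.

**Lemma 1.**

(a) *An admissible distribution $D\subset E$ is a stratification if and only if every point is Lagrangian for $D$.*

(b) *A stratification of an open subset $U\subset X$ extends to $X$.*

*Proof.* (a) By semicontinuity, the set $\{\dim D=d\}$ is locally closed and $D$ is continuous on it. By admissibility its dimension is at most $d$. If it has pure dimension $d$, then $D$ is generically its tangent distribution, so it is Gauss regular. The converse is immediate.

(b) Put $Y=X\setminus U$. By (W1) and admissibility, $Y$ has a smooth dense open subset on which $TY$ lies in $E$ and in all limits of tangent spaces of the existing strata. Add the components of this subset as strata. The remaining set is closed and has smaller dimension, so we may repeat. ∎

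**Lemma 2.** *Let $K=\mathbb C$. Then $E=TX$ generically on $X$. If $V$ is an irreducible component of $X$ and $x\in V$, then $C_xV$ is invariant under translation by $E_x$. In particular, $E_x\subset C_xX$.*

The first statement is [GM, Claim 2.8], and the second rests on a classical property of tangent cones. We include proofs.

*Proof.* Let $x\in X$. Choose a nonzero linear combination $f$ of the $f_i$ with $df(x)=0$. Near $x$, the critical set of $f$ lies in $X$, because $0$ is an isolated critical value of $F$.

The closure of the graph of $[df]$ is the blow-up of the Jacobian ideal, and its exceptional divisor has pure dimension $n-1$. Its fibre over $x$ therefore has dimension at least $n-1-\dim_xX$. This fibre lies in $\mathbb P(G_x)$, so $\dim E_x\le\dim_xX$. Admissibility now gives the first statement.

It follows that $E_x$ lies in every limit at $x$ of tangent spaces of $V$. Let $\mathcal V$ be the closure of
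$$\{(y,s):s\ne0,\ x+sy\in V\}.$$
Its fibre over $s=0$ is $C_xV$. Fix a component $C$ of this cone and a divisor over $C$ in the normalization of $\mathcal V$. At a generic point of that divisor there are analytic coordinates $(b,\sigma)$ with $s=\sigma^e$, and $b\mapsto y(b,0)$ is an immersion.

The vectors $\partial y/\partial b_i$ span a tangent space of $V$ at generic points with $\sigma\neq0$. They span the tangent space of $C$ when $\sigma=0$. Hence every constant vector field from $E_x$ is tangent to $C$, and its flow preserves $C$. ∎

## 3. Proof of Theorem A

As in [GM, Proposition 4.10], we enlarge a non-Lagrangian piece by taking hypersurface sections. The difference is that we add only one dimension. This suffices, and it can be controlled by tangent cones alone.

If $N=\emptyset$, then $E$ is a stratification by Lemma 1(a), and both parts follow. Suppose $N\ne\emptyset$. Let $Z$ be an irreducible component of $N$, let $m=\dim Z$, and let $d$ be the generic rank of $E$ on $Z$. Generic points of $Z$ are not Lagrangian, so $m<d$. We will use the following observation.

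> **(†)** If $S\supset Z$ is an irreducible closed subvariety of $X$ and $E=TS$ generically on $S$, then $\dim S>d$.

Indeed, semicontinuity gives $\dim S\ge d$, and equality would make generic points of $Z$ Lagrangian.

Fix a component $V$ of $X$ containing $Z$. By Lemma 2 and (†),
$$\dim V\ge m+2. \tag{1}$$
Let $\xi$ be a rational section of $E|_Z$ that is not tangent to $Z$. For generic $z\in Z$ put $P_z=T_zZ+\mathbb C\xi(z)\subset E_z$.

**Lemma 3.** *Let $\{W_\alpha\}$ be a family of fewer than continuum many irreducible subvarieties of dimension $m+1$. There is a closed set $W$ of pure dimension $m+1$, with $Z\subset W\subset V$, such that:*

- *no $W_\alpha$ is a component of $W$;*
- *at generic $z\in Z$, the only limit of tangent spaces of $W$ is $P_z$.*

*Proof.* Choose finitely many polynomials vanishing on $Z$ whose differentials span $P_z^\perp$ at generic $z$. They are obtained from generators $h_j$ of the ideal of $Z$ by solving $\sum a_j\,dh_j(\xi)=0$ over $\mathbb C(Z)$ and clearing denominators.

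By Lemma 2, $C_zV/P_z$ is a cone of dimension $c=\dim V-m-1$, and $c\geq1$ by (1). Hence $c$ generic linear combinations $L_1,\dots,L_c$ of our polynomials satisfy
$$C_zV\cap\bigcap_i\ker dL_i(z)=P_z\qquad\text{for generic }z\in Z. \tag{2}$$

Choose points $w_\alpha\in W_\alpha\setminus Z$. Replacing $L_1$ by $L_1+\sum\lambda_jh_j^2$ preserves (2). Each condition $L_1(w_\alpha)\ne0$ excludes one affine hyperplane of parameters $\lambda$. Fewer than continuum many hyperplanes cannot cover a complex affine space, so we can meet all these conditions at once.

Let $W$ be the union of those components of $V\cap\{L_1=\dots=L_c=0\}$ that contain $Z$. Each has dimension at least $m+1$. By (2), $C_zW\subset P_z$ for generic $z$, so each has dimension exactly $m+1$. None of them is a $W_\alpha$.

It remains to find the limits of tangent spaces. Choose a linear projection $\pi:\mathbb C^n\to\mathbb C^m$ that is generically étale on $Z$. The normalization of $W$ is finite over $W$ and smooth in codimension one. So at every point over a generic $z\in Z$ it has analytic coordinates $(b,\sigma)$, with $b=\pi$, in which the map to $W$ is
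$$(b,\sigma)\longmapsto z(b)+\sigma^e\eta(b,\sigma).$$
Here $z(b)$ parametrizes $Z$, the map $\eta$ takes values in $\ker\pi$, and $\eta(b,0)\neq0$. The tangent spaces therefore converge to $T_zZ+\mathbb C\eta(b,0)$. Since $\eta(b,0)\in C_zW\subset P_z$, this limit is $P_z$. ∎

Given such a $W$, choose an open set $U\subset X$ meeting $Z$ such that:

- $U\cap N\subset Z$;
- $(W\cap U)\setminus Z$ is smooth, and its tangent spaces lie in $E$;
- at every $z\in Z\cap U$, the only limit of tangent spaces of $W$ is $P_z\subset E_z$.

This is possible because the points of $W\setminus Z$ that must be removed form a set of dimension at most $m$, whose closure cannot contain $Z$.

Define $\tau=TW$ on the Gauss regular set $W\cap U$, and $\tau=E$ on $U\setminus W$. The latter set is open and all its points are Lagrangian. Since $W\cap U$ is closed in $U$ and $\tau\subset E$, the distribution $\tau$ is l.s.c. It is thus a stratification of $U$. By Lemma 1(b) we obtain a stratification $\tau$ of $X$ with
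$$\tau=P\ \text{ on }Z\cap U,\qquad \tau=E\ \text{ on }U\setminus W. \tag{3}$$

**Part 1.** By Lemma 1, $E|_{X\setminus N}$ extends to a stratification. Hence $R=E$ off $N$. Now apply (3) as $\xi$ runs through a rational basis of $E|_Z$ modulo $TZ$. This gives $R=E$ generically on each component $Z$ of $N$. The codimension bound follows from (1).

The sets $\tau^\perp$ are Zariski closed, so $R$ is the sum of finitely many $\tau$. Since each $\tau$ is admissible, $S$ is a universal stratum exactly when $R=TS$ generically on $S$. This gives the remaining assertion.

**Part 2.** Let $\{\tau^\beta\}$ be fewer than continuum many stratifications. Take for the $W_\alpha$ the closures of all $(m+1)$-dimensional components of their strata, and construct $\tau$ as in (3). We claim that no $\tau^\beta$ contains $\tau$.

Suppose $\tau\subset\tau^\beta$. Some irreducible component of a stratum of $\tau^\beta$ contains a dense open subset of $Z$. Let $S$ be its closure. The inclusions $P_z\subset\tau^\beta_z\subset E_z$ give
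$$m+1\le\dim S\le d.$$
By the choice of $W$ we have $S\not\subset W$. So a generic $y\in S$ lies in $U\setminus W$, and there
$$E_y=\tau_y\subset\tau_y^\beta=T_yS\subset E_y.$$
This contradicts (†) and proves the claim.

By the descending chain condition on the sets $\tau^\perp$, every stratification is contained in a maximal one. The claim therefore shows that there are at least continuum many maximal stratifications. There are only continuum many constructible sets, so the count is exact. ∎

## 4. Proof of Theorem B

In this section $x,y,t,z,u,v,p,q$ are coordinates, and points are denoted by $a$. The use of a family of binary forms is suggested by the examples in [GM, §7]. Put
$$g=xy-t^5,\qquad h=x-y-tz,$$
$$\Phi_a(P,Q)=uP^3+hP^2Q+z^2PQ^2+vQ^3 .$$
Since $F_u=p^3$ and $F_v=q^3$, the critical set of $F$ is
$$X=\{p=q=g=0\},$$
and $F$ vanishes on it. The points of $X$ at which the cubic $\Phi_a$ is identically zero form the curve
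$$Z=\{a(s):s\in\mathbb C\},\qquad a(s):\quad x=y=s^5,\quad t=s^2,\quad z=u=v=p=q=0 .$$

### 4.1. The Glaeser bundle

Let $A_a=\mathbb C\,dg(a)$ if $(x,y,t)\ne0$, and let $A_a=\langle dx,dy,dt\rangle$ otherwise. The family $A$ is closed in $T^*\mathbb C^8$. Put
$$\omega_a(P,Q)=P^3du+Q^3dv+P^2Q\,dh+2zPQ^2dz,$$
and, for $a\in X$,
$$\Gamma_a=\{\omega_a(P,Q):\nabla\Phi_a(P,Q)=0\},\qquad \Lambda_a=\langle dp,dq\rangle+A_a+\Gamma_a .$$
The set $\Lambda$ is closed, because along a convergent sequence in $\Lambda$ the coefficients of $du$ and $dv$ keep $(P,Q)$ bounded.

**Lemma 4.** *For all $a\in X$ we have $G_a=\operatorname{span}\Lambda_a$. For $a\notin Z$ we have $G_a=\Lambda_a$.*

*Proof.* **Step 1: $\Lambda\subset G$.** By Lemma 2 and closedness, $dp,dq\in G_a$. On $\{p=q=0\}$ we have $dF=2g\,dg$. Taking limits, $dg\in\widetilde G$ on all of that subspace. Taking further limits along the $x$-, $y$- and $t$-directions gives $A_a\subset G_a$.

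Now let $(P,Q)\ne0$ satisfy $\nabla\Phi_a(P,Q)=0$. Move from $a$ by setting $(p,q)=r(P,Q)$. At the resulting point $dF=r^3\omega_a(P,Q)$. Hence $\Gamma_a\subset G_a$.

**Step 2: limits of multiples of $dF$ lie in $\Lambda$.** Suppose that $a_k\to a\in X$ and that $\mu_k^3\,dF(a_k)$ converges. With $(P_k,Q_k)=\mu_k(p_k,q_k)$, this covector equals
$$2\mu_k^3g\,dg+\omega_{a_k}(P_k,Q_k)+\mu_k\nabla\Phi_{a_k}(P_k,Q_k)\cdot(dp,dq).$$
The coefficients of $du$ and $dv$ show that, along a subsequence, $(P_k,Q_k)\to(P,Q)$. The last term converges, since it is the only one involving $dp,dq$. If $(P,Q)\neq0$, then $|\mu_k|\to\infty$, which forces $\nabla\Phi_a(P,Q)=0$. In either case the middle term tends to an element of $\Gamma_a$. The first term must then converge too, and its limit lies in $A_a$.

**Step 3: $\operatorname{span}\Lambda$ is closed.** A nonzero binary cubic has at most one multiple root. So for $a\notin Z$ the set $\Gamma_a$ is zero or a line, and $\Lambda_a$ is already linear. For $a\in Z$,
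$$\Gamma_a=\{P^3du+Q^3dv+P^2Q\,dh:\ P,Q\in\mathbb C\}$$
is a two-dimensional cone spanning $\langle du,dv,dh\rangle$. Thus, for $s\ne0$,
$$\operatorname{span}\Lambda_{a(s)}=\langle dp,dq,du,dv,\ dx+dy-5s^3dt,\ dx-dy-s^2dz\rangle, \tag{4}$$
while
$$\operatorname{span}\Lambda_0=\langle dp,dq,du,dv,dx,dy,dt\rangle. \tag{5}$$
The spaces (4) vary continuously, and their limit at $s=0$ lies in (5). Hence $\operatorname{span}\Lambda$ is the union of the two closed sets $\Lambda$ and $(\operatorname{span}\Lambda)|_Z$.

By Steps 2 and 3, the family equal to $\mathbb C\,dF$ off $X$ and to $\operatorname{span}\Lambda$ on $X$ is closed and has linear fibres. It therefore contains $\widetilde G$. Step 1 gives the reverse inclusion over $X$. ∎

From (4) and (5) we obtain
$$E_0=\mathbb C\partial_z,\qquad E_{a(s)}=T_{a(s)}Z+\mathbb C\xi_s,\qquad \xi_s=\partial_z+\tfrac{s^2}{2}(\partial_x-\partial_y)\quad(s\neq0). \tag{6}$$

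We check that $N=Z$. Split $X\setminus Z$ according to whether $(x,y,t)$ is nonzero or zero. The two pieces have dimensions $5$ and $3$. On them $E$ has rank $5$ and $3$ respectively, except on the hypersurface $\operatorname{disc}\Phi_a=0$ of each piece, where the rank is one less. So all points off $Z$ are Lagrangian. Near a point of $Z\setminus\{0\}$, the rank equals $2$ only on the curve $Z$. Hence $N=Z$.

**Part 2 of Theorem B.** The closure $G'$ of $G|_{Z\setminus\{0\}}$ is irreducible of dimension $1+6=7$. By Lemma 4, $G$ is the union of the closed sets $\Lambda$, $G_0$ and $G'$. For $s\ne0$ we have $\dim\Lambda_{a(s)}\le5<6$, so $G'\not\subset\Lambda\cup G_0$. Therefore $G'$ is an irreducible component of $G$. ∎

### 4.2. A bound on a logarithmic derivative

The obstruction is an analogue of the Schwarz lemma. On a surface whose limiting tangent planes contain $\partial_z$, a coordinate that omits the value $0$ cannot vary quickly with $z$.

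**Lemma 5.** *Let $W$ be an irreducible surface through $0$ in an affine space with coordinates $(t,z,w_1,w_2,\dots)$. Assume that every limit at $0$ of tangent planes of $W$ contains $\partial_z$, and that $w_1$ has no zero on $W\cap\{t\ne0\}$. Put*
$$\Omega_\varepsilon=\{0<|t|<\varepsilon,\ |z|<\varepsilon|t|,\ |w_i|<\varepsilon|t|\text{ for all }i\}.$$
*Then, for small $\varepsilon$, the function*
$$\psi=\frac{t}{w_1}\cdot\frac{dw_1\wedge dt}{dz\wedge dt}$$
*is defined and bounded on the smooth part of $W\cap\Omega_\varepsilon$.*

*Proof.* We may assume that $W$ meets every $\Omega_\varepsilon$. For smooth points $a_k\in W\cap\Omega_{1/k}$, the secants from $0$ tend to $\mathbb C\partial_t$. By (W2) and the hypothesis, $T_{a_k}W\to\langle\partial_t,\partial_z\rangle$. So for small $\varepsilon$ the rational functions
$$\theta_i=\frac{dw_i\wedge dt}{dz\wedge dt}$$
are defined and bounded on the smooth part of $W\cap\Omega_\varepsilon$.

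Embed $W\cap\{t\ne0\}$ in affine space by the functions $t$, $\zeta=z/t$ and $\eta_i=w_i/t$. Let $\widetilde W$ be the normalization of the closure of the image. Let $\widetilde\Omega\subset\widetilde W$ be the preimage of the open polydisc of radius $\varepsilon$.

Let $\Delta$ be a prime divisor of $\widetilde W$ meeting $\widetilde\Omega$. By boundedness, no $\theta_i$ has a pole along $\Delta$. We show that $\psi$ has none either.

If $t\not\equiv0$ on $\Delta$, then $w_1\not\equiv0$ on $\Delta$. So $\psi=t\theta_1/w_1$ has no pole along $\Delta$.

If $t\equiv0$ on $\Delta$, choose analytic coordinates $(b,\sigma)$ at a generic point of $\Delta$ with $t=\sigma^e$. Then
$$\theta_i=\frac{\partial_b\eta_i}{\partial_b\zeta},\qquad \psi=\frac{\partial_bw_1/w_1}{\partial_b\zeta}.$$
The normalization map is finite, so at least one of $\zeta,\eta_1,\eta_2,\dots$ is nonconstant on $\Delta$. Since no $\theta_i$ has a pole, it follows that $\partial_b\zeta\not\equiv0$ on $\Delta$. At a generic point of $\Delta$, the function $w_1$ is a power of $\sigma$ times a unit, so $\partial_bw_1/w_1$ is holomorphic. Again $\psi$ has no pole.

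By normality, $\psi$ is holomorphic on $\widetilde\Omega$. It is therefore bounded on the preimage of the closed polydisc of radius $\varepsilon/2$, which is compact. ∎

### 4.3. The origin is always a stratum

Suppose that a stratification has $\tau_0\ne0$. By (6), $\tau_0=\mathbb C\partial_z$.

Generically on $Z$ we have $TZ\subset\tau\subset E$. The tangent lines of $Z$ tend to $\mathbb C\partial_t$ at the origin, so semicontinuity rules out $\tau=TZ$. Hence $\tau=E$ generically on $Z$.

A dense open subset of $Z$ therefore lies in an irreducible component of a two-dimensional stratum. Let $W\subset X$ be the closure of that component. Every limit at $0$ of its tangent planes contains $\tau_0=\mathbb C\partial_z$. Since $xy=t^5$ on $X$, the coordinate $x$ has no zero on $W\cap\{t\ne0\}$. So Lemma 5 applies with $w_1=x$.

For all small $s\ne0$, the point $a(s)$ lies in $\Omega_\varepsilon$. By Gauss regularity, the tangent planes of $W$ at smooth points tending to $a(s)$ converge to $E_{a(s)}$. Since $dt(\xi_s)=0$ and $dz(\xi_s)=1$, the values of $\psi$ at those points converge to
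$$\frac{t}{x}\,dx(\xi_s)=\frac{s^2}{s^5}\cdot\frac{s^2}{2}=\frac1{2s}.$$
This is unbounded as $s\to0$, contradicting Lemma 5. Theorem B is proved. ∎

**Other fields.** Being a stratification of given bounded complexity is a first-order condition, and finitely many stratifications are defined over a countable subfield. By the Lefschetz principle, Theorems A and B therefore hold over every algebraically closed field of characteristic zero, with "infinitely many" in place of "continuum many".

## 5. Proof of Theorem C

All sets and maps in this section are semialgebraic. We use semialgebraic choice, curve selection and tubular neighbourhoods [BCR]. We also use the semialgebraic form of Puiseux's theorem with parameters [Pa]:

> **(P)** Let $Z$ be smooth, and suppose $\gamma:Z\times(0,1)\to\mathbb R^n$ has a finite limit as $r\to0$ for each $z$. Then there are an integer $e\ge1$ and a dense open set $Z'\subset Z$ such that $\gamma(z,r^e)$ extends analytically to a neighbourhood of $Z'\times\{0\}$.

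### 5.1. The recursion

Start with $Y=X$. Suppose that $Y$ is closed and that $\widehat E$ has been defined on $X\setminus Y$. Suppose also that it is l.s.c. there, and that $\tau\subset\widehat E\subset E$ there for every stratification $\tau$ of $X$.

For $z\in Y$, let $D_z$ be the intersection of $E_z$ with all limits of $\widehat E_y$ as $y\to z$ in $X\setminus Y$. Every stratification satisfies $\tau_z\subset D_z$. Since a stratification exists, $TY\subset D$ generically on $Y$.

Choose a smooth dense open subset $Y^\circ\subset Y$ such that, on each of its connected components, $D$ is continuous of constant rank, $D$ contains $TY$, and the condition
$$D_z\cap C_zX\not\subset T_zY \tag{$*$}$$
holds either everywhere or nowhere. For $z\in Y^\circ$ define
$$\widehat E_z=\begin{cases}D_z&\text{if }(*)\text{ holds},\\ T_zY&\text{otherwise.}\end{cases}$$
Then replace $Y$ by the closed set $Y\setminus Y^\circ$, which has smaller dimension.

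The extended distribution is l.s.c. and lies in $E$ by construction. To continue the recursion, we must check that $\tau\subset TY$ on any component of $Y^\circ$ where $(*)$ fails.

Suppose not. By semicontinuity and admissibility, that component has a nonempty open subset $Z$ lying in a stratum $S$ with $\dim S>\dim Z$. Let $M$ be the smooth part of $S\setminus\overline Z$, so that $Z\subset\overline M$. Let $\pi$ be the nearest-point retraction of a tubular neighbourhood onto $Z$.

The function $z\mapsto\operatorname{dist}(z,M\cap\pi^{-1}(z))$ vanishes at some point $z\in Z$. Otherwise it would be bounded below by a positive constant on an open subset of $Z$, contradicting $Z\subset\overline M$. Secants from this $z$ to $M\cap\pi^{-1}(z)$ give a unit vector $u\in C_zX$ orthogonal to $T_zY$. By (W2) and Gauss regularity, $u\in\tau_z\subset D_z$. So $(*)$ holds at $z$, a contradiction.

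The recursion thus yields an l.s.c. distribution $\widehat E$ on $X$ that contains every stratification. In particular, $\widehat E$ is admissible. Denote by $X^\circ$ the set $Y^\circ$ of the first step. On it $C_zX=T_zX$, so $\widehat E=TX$.

### 5.2. Enlarging the non-Lagrangian pieces

Call a point *bad* if it is not Lagrangian for $\widehat E$. Points at which $(*)$ fails are Lagrangian. So every bad point satisfies $(*)$ and lies outside $X^\circ$.

**Lemma 6.** *Let $Z$ be a smooth connected set of bad points, contained in one of the sets $Y^\circ$. Let $d$ be the rank of $\widehat E$ on $Z$, and let $O\subset X^\circ$ be dense and open. Then there are a dense open set $Z'\subset Z$ and a Gauss regular set $W\subset O$ of dimension $d$ such that:*

(i) *$Z'\subset\overline W$;*

(ii) *$W$ meets only components of $X^\circ$ of dimension greater than $d$;*

(iii) *if $y_k\in W$, $y_k\to y\notin W$ and $T_{y_k}W\to L$, then $L\supset\widehat E_y$.*

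*Proof.* By $(*)$ we can choose $u(z)\in(\widehat E_z\cap C_zX)\setminus T_zZ$. Curve selection gives $\operatorname{dist}(z+ru(z),X)=o(r)$ for each $z$. Since $O$ is dense in $X$, we can choose a map $\gamma:Z\times(0,1)\to O$ with
$$\gamma(z,r)=z+ru(z)+o(r).$$
By (P), there is a dense open $Z'\subset Z$ such that $\gamma$ is $C^1$ up to the boundary near $Z'\times\{0\}$. It is an immersion along this boundary, on which it is the identity. So it is an embedding on a neighbourhood of the boundary.

Let $H_z$ be the orthogonal complement of $T_zZ+\mathbb Ru(z)$ in $\widehat E_z$. Shrink $Z'$ so that $H$ is a smooth vector bundle. Let $\rho$ be the nearest-point retraction of a tubular neighbourhood onto $O$. For $r>0$ and small $w\in H_z$, put
$$\Psi(z,r,w)=\rho(\gamma(z,r)+w).$$
At $w=0$ the differential of $\Psi$ is
$$(\dot z,\dot r,\dot w)\longmapsto d\gamma(\dot z,\dot r)+\operatorname{pr}_{T_\gamma X}\dot w .$$
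The distribution $\widehat E$ is l.s.c. and equals $TX$ on $O$. So as $r\to0$ this differential converges, locally uniformly in $z$, to the map $\dot z+\dot r\,u(z)+\dot w$. That map is an isomorphism onto $\widehat E_z$.

Thus $\Psi$ is an immersion along $w=0$ for small $r$. Using any semialgebraic metric on the Grassmannian, define
$$\kappa(z,r,w)=|\Psi(z,r,w)-z|+\operatorname{dist}(\operatorname{im}d\Psi,\widehat E_z).$$
Then $\kappa(z,r,0)\to0$ as $r\to0$, locally uniformly in $z$.

As in the tubular neighbourhood theorem, choose small positive continuous functions, first $\varepsilon(z)$ and then $\delta(z,r)$, such that $\Psi$ embeds a neighbourhood of
$$Q=\{z\in Z',\ 0<r\le\varepsilon(z),\ |w|\le\delta(z,r)\}$$
and such that on $Q$
$$\kappa(z,r,w)\le\kappa(z,r,0)+r\le\min\{1,\operatorname{dist}(z,\overline{Z'}\setminus Z')\}. \tag{7}$$
Then $W=\Psi(Q)$ is Gauss regular of dimension $d$ and satisfies (i).

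By semicontinuity, every component of $X^\circ$ whose closure contains a point $z\in Z$ has dimension at least $d$. Equality would make $z$ Lagrangian. So (ii) holds if $\varepsilon$ and $\delta$ are small enough.

For (iii), write $y_k=\Psi(z_k,r_k,w_k)$. By (7) the $z_k$ are bounded, so we may assume $z_k\to z\in\overline{Z'}$. If $z\in Z'$ and $r_k\not\to0$, a subsequence converges in $Q$. This gives $y\in W$, which is excluded. In all other cases (7) gives $\kappa(z_k,r_k,w_k)\to0$. Then $y=z$ and $L=\lim\widehat E_{z_k}\supset\widehat E_y$. ∎

### 5.3. Conclusion

**Part 1.** Partition the bad points into finitely many sets $Z$ as in Lemma 6. Apply the lemma to each of them, and then to smooth pieces of the lower-dimensional remainders $Z\setminus Z'$. This process terminates.

At each application, take for $O$ the complement in $X^\circ$ of the closures of the sets $W$ already chosen. By (ii), this set is dense. We obtain a finite family $\mathcal W_1$ of disjoint sets. Run the whole process again, still avoiding all earlier sets, to obtain a family $\mathcal W_2$ whose members are disjoint from those of $\mathcal W_1$.

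Define $\tau^i=TW$ on each $W\in\mathcal W_i$, and $\tau^i=\widehat E$ elsewhere. Since $\widehat E=TX$ on $X^\circ$, we have $\tau^i\subset\widehat E$. By (iii), $\tau^i$ is l.s.c. It is admissible by (W1) and the admissibility of $\widehat E$.

Every point is Lagrangian for $\tau^i$:

- For points of a set $W\in\mathcal W_i$ this is clear.
- For bad points it follows from (i).
- At any other point, the level set $\{\dim\widehat E=j\}$ through it has local dimension $j$. By (ii), we removed from this level set only a subset of dimension less than $j$.

By Lemma 1(a), $\tau^1$ and $\tau^2$ are stratifications. They differ from $\widehat E$ on disjoint sets. Together with §5.1, this proves part 1.

**Part 2.** By part 1, a universal stratification must equal $\widehat E$, so the first assertion follows from Lemma 1(a). For the second, every $\tau$ satisfies $TS\subset\tau\subset\widehat E$ generically on $S$, and $\widehat E=\tau^1+\tau^2$.

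**Part 3.** Assume $E_x\subset C_xX$ for all $x$. If $\widehat E=E$ off $Y$, then $D=E$ on $Y$, because $E$ is l.s.c. Where $(*)$ fails we then have $E_z=T_zY$. So $\widehat E=E$ by induction.

For complex $F$ the assumption holds by Lemma 2. For real $F$ with $X=F^{-1}(0)$, let $\xi\in E_x$. The distribution $\widetilde G^\perp$ is l.s.c. on $\mathbb R^n$, so by Michael's selection theorem [Mi] it has a continuous section with value $\xi$ at $x$. By Peano's theorem this vector field has an integral curve through $x$. The map $F$ is constant along the curve, so the curve lies in $X$. Hence $\xi\in C_xX$. ∎

## 6. The correction over $\mathbb R$ is necessary

On $\mathbb R^4$, with coordinates $(x,y,z,w)$, put
$$g_1=y^2(1+x^2)^6-(x^4-z^2)^3,\qquad g_2(x,y,z)=g_1(y,x,z),$$
$$g=g_1g_2,\qquad F=w^3+wg^2 .$$
Since $F_w=3w^2+g^2$, the critical set is $X=S_1\cup S_2$, where $S_i=\{w=g_i=0\}$.

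The surface $S_1$ consists of the two graphs
$$y=\pm(x^4-z^2)^{3/2}(1+x^2)^{-3}\qquad\text{over }|z|\le x^2 .$$
It is Gauss regular, with tangent plane $\langle\partial_x,\partial_z\rangle$ at all points where $x^4=z^2$. On $S_1\setminus\{0\}$ we have $|y|<|x|$. The surface $S_2$ is symmetric to $S_1$, so $S_1\cap S_2=\{0\}$.

Off $X$, the differential $dF$ is proportional to $dw+\theta\,dg$, where $\theta=2wg/(3w^2+g^2)$. Near any point of $X$, the values of $\theta$ fill the interval $[-1/\sqrt3,1/\sqrt3]$. Also $dg\neq0$ on a dense subset of $X$. It follows that $E=TS_i$ on $S_i\setminus\{0\}$, and that $E_0=\mathbb R\partial_z$. Thus the extra real hypothesis of [GM] holds, while the origin is not Lagrangian.

The cone $C_0X$ is the union of the $x$-axis and the $y$-axis, so $E_0\cap C_0X=0$. By (W2), a stratum of positive dimension through the origin would give a nonzero vector in this intersection. Hence $\tau_0=0$ for every stratification, and $\widehat E_0=0$. The stratification $\{X\setminus\{0\},\{0\}\}$ is therefore universal, although $G$ is not Lagrangian.

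## 7. Remaining questions

Over $\mathbb C$, Theorem A shows that the conjecture can fail only in codimension at least three in $X$, and Theorem B gives a failure in codimension five. I do not know the smallest possible codimension, or whether the conjecture can fail when $X$ is smooth.
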